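\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}^{d-1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\step}[2]{\par\smallskip\noindent\underline{Step #1}. (#2)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Optimal geometric rigidity in variable domains]{Geometric rigidity in variable domains: optimal constants in every dimension without curvature bounds}
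\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the constant in the rigidity estimate of {\sc Friedrich, Kreutz, and Zemas} for elastic bodies with voids. Suppose that the void may be thickened by a distance $\rho$ and that its surface energy may grow by a fraction $\eta$. We prove, in every dimension $d\ge2$ and with no assumption on curvature, that the remaining components are rigid with a constant of order
$\rho^{-2d}+\rho^{-1}\eta^{-2}e^{O(\log^*(1/\eta))}$,
where $\log^*$ is the iterated logarithm. In the whole parameter range of the original theorem the first term dominates, and all three of its estimates are obtained with optimal constants. Our thickened set serves simultaneously for all surface densities of a given contrast. For large contrast, the second term is necessary as well, including a factor exponential in $\log^*(1/\eta)$.
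\end{abstract}

\maketitle

\section{Introduction}

Compactness arguments in nonlinear elasticity usually start from the theorem of {\sc Friesecke, James, and M\"uller} \cite{FJM}: on a bounded Lipschitz domain $\Omega\subset\R^d$, every $y\in H^1(\Omega;\R^d)$ satisfies
\begin{equation}\label{FJM}
\min_{R\in SO(d)}\int_\Omega|\nabla y-R|^2\le C\int_\Omega\dist^2(\nabla y,SO(d)).
\end{equation}
The same holds with any exponent in $(1,\infty)$, see \cite{CDM}. The constant depends on the shape of the domain, which is a serious obstacle when that shape is one of the unknowns.

\textbf{Background and motivation:} For cracked bodies one can only expect rigidity piece by piece. The case of zero elastic energy was settled in \cite{CGP}. Quantitative planar results include the nonlinear estimate of \cite{FS}, the piecewise Korn inequalities of \cite{FrKorn,FSo}, and the decomposition into John domains of \cite{FrJohn}. A Korn inequality for small jump sets in every dimension is proved in \cite{CCS}.

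The work closest to ours is that of {\sc Friedrich, Kreutz, and Zemas} \cite[Theorem 2.1]{FKZ}, who consider bodies $\Omega\setminus\overline E$ with a regular void $E$ in dimensions $d=2,3$. Given $q\ge d-1$, $\gamma\in(0,1)$, and a small $\eta>0$, they thicken $E$ by at most $\rho=\eta\gamma^{1/q}$, independently of the deformation. The added volume is at most $\rho\mathcal F$ and the new anisotropic perimeter is at most $(1+C_0\eta)\mathcal F$, where
\[
\mathcal F=\int_{\partial E\cap\Omega}\big(\varphi(\nu_E)+\gamma|\boldsymbol A|^q\big)\,{\rm d}\HH ,
\]
$\varphi$ is a norm, and $\boldsymbol A$ is the second fundamental form. A deformation with elastic energy $\eps$ is then close to a rigid motion on each remaining component. The squared $L^2$-errors of the symmetrized gradient, of the gradient, and of the map are bounded, respectively, by
\begin{equation}\label{old}
C_0(1+C_\eta\gamma^{-5d/q}\eps)\eps,\qquad C_\eta\gamma^{-2d/q}\eps,\qquad C_\eta\gamma^{(2-4d)/q}\eps .
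\end{equation}
The power of $\gamma$ in the middle bound is shown to be sharp for $d=2$, and for that bound the proof gives $C_\eta$ of order $\eta^{-16d}$. The size of these constants matters in applications, because it restricts the scaling regimes accessible in linearization \cite{FKZ} and in dimension reduction \cite{FKZrods}.

\textbf{The rigidity estimate:} We show that the curvature term can be deleted from $\mathcal F$, that every $d\ge2$ is allowed, and that \eqref{old} can be replaced by
\begin{equation}\label{new}
C_0(1+C\rho^{-4d}\eps)\eps,\qquad C\rho^{-2d}\eps,\qquad C\rho^{-2d}\eps\qquad(\rho=\eta\gamma^{1/q}),
\end{equation}
with $C$ independent of $\eta$ and $\gamma$. Each of the three powers of $\rho$ is optimal.

In this parametrization one always has $\rho\le\eta$. Our main result, Theorem~\ref{main}, treats $\rho$ and $\eta$ as independent and gives the rigidity constant
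\begin{equation}\label{law}
\frac1{\rho^{2d}}+\frac{C_0^{\log^*(1/\eta)}}{\rho\,\eta^2}.
\end{equation}
It also controls the surface in a stronger way: up to an error $\eta\HH(\partial E\cap\Omega)$, the area created is at most a prescribed fraction $\theta$ of the area removed. For small $\theta$ we prove a lower bound of the form \eqref{law}, with a different base in place of $C_0$. In particular, the constant $C\rho^{-2d}$ is then compatible with a surface error $\eta=\rho^\beta$ if and only if $\beta<d-\frac12$.

\textbf{Proof strategy and discussion:} In place of a curvature bound we use a capillarity problem, whose solution is added to the void. Below the scale $\rho$, the remaining material satisfies a trace condition of the type introduced by {\sc Burago and Maz'ya} \cite{BM}. This allows us to cover it by cells of size about $\rho$, on each of which \eqref{FJM} holds. The proof of the latter fact combines the theorem of \cite{CGP}, cuts along level sets in the spirit of \cite{FL}, and a covering argument as in \cite{CP}.

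The sharp constants come from two further ingredients. The first is an estimate for \emph{hinges}: if two unit cells share an area $w$, then turning one against the other by an angle $\vartheta$ costs energy at least $w^2\vartheta^2e^{-O(\log^*(1/w))}$. The second is the choice of the hinges to be cut. We cut the graph of cells recursively and charge the lighter side. This device is known from graph clustering, see \cite{KVV}, and \cite{AALG} for non-linear isoperimetric profiles. Our profile is chosen so that the sums over scales converge in the $L^2$-estimate. The idea of discarding small pieces and joining others, in order to obtain a sharp surface bound, appears in the planar setting in \cite{FSo}.

\textbf{Organization of the paper and notation:} The results are stated in Subsection~\ref{sec:state}. The upper bound is proved in Subsections~\ref{sec:proof}--\ref{sec:solid}, and the lower bounds in Section~\ref{sec:opt}.

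The class $\mathcal A_{\rm reg}(\Omega)$ consists of the open sets $E\subset\Omega$ such that $\partial E\cap\Omega$ is a $C^2$-hypersurface with $E$ locally on one side. For a measurable set $A$ we write $|A|$ for its volume, $A^1$ for its points of density one, $\partial^*A$ for its essential boundary, and $\spt A$ for the support of $\chi_A\,{\rm d}x$. We put
\[
P(A)=\HH(\partial^*A),\qquad P(A;G)=\HH(\partial^*A\cap G^1),\qquad \alpha=\tfrac{d-1}d .
\]
Sets tested in perimeter inequalities are understood to have finite perimeter, and we use freely the structure of finite partitions into such sets \cite[Theorems 3.61 and 4.17]{AFP}. Concentric dilates of a ball or cube $Q$ are written $kQ$. A \emph{rigid motion} is a map $a(x)=Rx+b$ with $R\in SO(d)$, and affine maps carry the Euclidean norm $\|\cdot\|$ of their coefficients. Finally, let $\mathsf e_0=1$ and $\mathsf e_{n+1}=\exp(\mathsf e_n)$. Then $\log^*z$ is the least $n\ge0$ with $z\le \mathsf e_n$.

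\section{A geometric rigidity result with optimal constants}

\subsection{Statement of the rigidity result}\label{sec:state}
Throughout, $d\ge2$, $\Omega\subset\R^d$ is open and bounded, and $\tO\subset\subset\Omega$ is open and nonempty.

\begin{theorem}[Rigidity in variable domains]\label{main}
For $\theta\in(0,1]$ there are $C_0=C_0(d,\theta)\ge2$ and $C=C(d,\theta,\Omega,\tO)$ with the following property. Let $\eta,\rho\in(0,1)$ and set
\[
\lambda=\rho^{-1}\eta^{-2}\,C_0^{\log^*(1/\eta)} .
\]
Let $E\in\mathcal A_{\rm reg}(\Omega)$ and $\PP=\HH(\partial E\cap\Omega)$. Then there is an open set $E^*$ with $E\subset E^*\subset\Omega$, whose boundary in $\Omega$ lies in the union of $\partial E$ and finitely many spheres, such that
\begin{equation}\label{geom}
\begin{split}
{\rm(i)}&\quad |E^*\setminus E|\le\rho\PP,\qquad \dist_{\mathcal H}(E,E^*)\le\rho,\\
{\rm(ii)}&\quad \HH(\Omega\cap\partial E^*\setminus\partial E)\le\theta\,\HH(\Omega\cap\partial E\setminus\partial E^*)+\eta\PP .
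\end{split}
\end{equation}
Moreover, let $(\tO_j)_j$ be the connected components of $\tO\setminus\overline{E^*}$. For every $y\in H^1(\Omega\setminus\overline E;\R^d)$, with $\eps=\int_{\Omega\setminus\overline E}\dist^2(\nabla y,SO(d))$, there are $R_j\in SO(d)$ and $b_j\in\R^d$ such that
\begin{equation}\label{rig}
\begin{split}
{\rm(i)}&\quad\sum_j\int_{\tO_j}|\sym(R_j^T\nabla y-\Id)|^2\le C_0\eps+C\Big(\rho^{-4d}+\rho^{2-d}\lambda^2\log^8\tfrac2\rho\Big)\eps^2,\\
{\rm(ii)}&\quad\sum_j\int_{\tO_j}|\nabla y-R_j|^2\le C(\rho^{-2d}+\lambda)\,\eps,\\
{\rm(iii)}&\quad\sum_j\int_{\tO_j}|y-(R_jx+b_j)|^2\le C(\rho^{-2d}+\lambda)\,\eps .
\end{split}
\end{equation}
\end{theorem}

The following lower bounds remain valid when $E^*$ is allowed to depend on $y$.

\begin{theorem}[Optimality]\label{opt}
There are $\theta_0=\theta_0(d)>0$ and $c=c(d,\tO)>0$ such that the following holds for all $\eta,\rho\in(0,c)$.
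\begin{itemize}
\item[(a)] There are $E$ and $y$ with $\eps\le\rho^{2d}/c$ such that each left-hand side in \eqref{rig} is at least $c$, for every open $E^*\supset E$ with $\dist_{\mathcal H}(E,E^*)\le\rho$ and all $R_j,b_j$.
\item[(b)] Let $\theta\le\theta_0$. There are $E$ and $y$ such that, for every open $E^*\supset E$ satisfying \eqref{geom} and all $R_j$,
\[
\sum_j\int_{\tO_j}|\nabla y-R_j|^2>c\Big(\rho^{-2d}+\rho^{-1}\eta^{-2}\,2^{\frac12\log^*(1/\eta)}\Big)\eps .
\]
\end{itemize}
\end{theorem}

\begin{corollary}[Version with anisotropic perimeter]\label{cor}
Let $\varphi$ be a norm on $\R^d$ and $0<\rho\le\eta<1$. Then Theorem~\ref{main} holds with \eqref{geom}{\rm(ii)} replaced by
\begin{equation}\label{aniso}
\int_{\partial E^*\cap\Omega}\varphi(\nu_{E^*})\,{\rm d}\HH\le(1+C_0\eta)\int_{\partial E\cap\Omega}\varphi(\nu_E)\,{\rm d}\HH
\end{equation}
and with the right-hand sides of \eqref{rig} replaced by the three quantities in \eqref{new}. Here $C_0=C_0(d,\varphi)$ and $C=C(d,\varphi,\Omega,\tO)$.
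\end{corollary}

\begin{proof}
Let $\varphi_{\min},\varphi_{\max}$ be the extrema of $\varphi$ on the unit sphere and take $\theta=\varphi_{\min}/\varphi_{\max}$. By \eqref{geom}(ii) the surface energy grows by at most $\varphi_{\max}\eta\PP$, which gives \eqref{aniso}. Since $\eta\ge\rho$, we have $\lambda\le C\rho^{-7/2}$. Hence the terms containing $\lambda$ in \eqref{rig} are absorbed by $\rho^{-4d}$ and $\rho^{-2d}$.
\end{proof}

For $\rho=\eta\gamma^{1/q}$ this is the announced improvement of \cite[Theorem 2.1]{FKZ}. By Theorem~\ref{opt}(a), it is optimal in both $\eta$ and $\gamma$, for every norm.

\begin{remark}[Scope of the optimality]
The same proof gives \eqref{aniso}, with one set $E^*$, for all Borel densities $\varphi(x,\nu)$ which are even in $\nu$ and take values in $[\theta,1]$. Conversely, for the density equal to $\theta$ on $\partial E$ and to $1$ elsewhere, \eqref{aniso} is \eqref{geom}(ii) up to a constant factor in $\eta$. Theorem~\ref{opt}(b) concerns this class of densities. We do not claim that the term $\lambda$ is necessary when \eqref{aniso} is required only for one fixed norm. Nor do we determine the best base of the factor $C_0^{\log^*(1/\eta)}$, or the optimality of the terms containing $\lambda$ in \eqref{rig}(i),(iii).
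\end{remark}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}
We first state four auxiliary results, whose proofs occupy the next three subsections. Write $U=\Omega\setminus\overline E$ and $g=\dist(\nabla y,SO(d))$.

\begin{proposition}[Thickening of sets]\label{fill}
Let $\Omega'\subset\subset\Omega$ be a smooth open set with $\HH(\partial\Omega'\cap\partial E)=0$, and let $0<\vartheta\le\frac14$. There is a set $S\subset U\cap\Omega'$ of finite perimeter such that, with $G=U\setminus S$ and dimensional constants $c,C$:
\begin{itemize}
\item[(a)] $P(S;U)+|S|/\rho\le\vartheta\,\HH(\Omega\cap\partial E\setminus\spt G)$, and $\dist(\cdot,E)\le C\rho$ on $\spt S$;
\item[(b)] $\HH(\spt S\cap\spt G)\le P(S;U)$;
\item[(c)] $P(A)\le4\vartheta^{-1}P(A;G)$ for all $A\subset G\cap\Omega'$ with $\diam A\le c\vartheta\rho$.
\end{itemize}
\end{proposition}

\begin{definition}
A set $V$ of finite perimeter is \emph{$M$-solid} if $\diam V\le M$, $|V|\ge1/M$, and $P(A)\le MP(A;V)$ for all $A\subset V$ with $|A|\le|V|/2$.
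\end{definition}

We will repeatedly use the classical differential inequality behind density estimates. Let $A\subset G$, and suppose that $P(A')\le MP(A';G)$ for all $A'\subset A\cap B(x,t)$. By the isoperimetric inequality, $m(u)=|A\cap B(x,u)|$ then satisfies
\begin{equation}\label{ode}
m'(u)\ge2c_1m(u)^\alpha-P(A;G\cap B(x,u))\quad\text{for a.e. }u<t,
\end{equation}
with $c_1=c_1(d,M)>0$. Taking $A=G=V$, and also testing the definition with the intersection of $V$ and a small ball, we see that an $M$-solid set satisfies
\begin{equation}\label{dens}
\begin{aligned}
|V\cap B(x,t)|&\ge ct^d&&(x\in\spt V,\ t\le1),\\
P(V\cap B(x,t))&\le Ct^{d-1}&&(x\in\R^d,\ t>0),
\end{aligned}
\end{equation}
with constants depending on $d,M$. In particular $|\spt V\setminus V|=0$.

\begin{lemma}[Cells]\label{cells}
For every $M_0\ge1$ there is $M=M(d,M_0)$ with the following property. Let $Q$ be a closed unit cube. Let $G$ have finite perimeter in $6Q$, with $P(A)\le M_0P(A;G)$ for all $A\subset G\cap5Q$. Then there are at most $M$ disjoint $M$-solid sets $V_i\subset G\cap5Q$ which cover almost all of $G\cap3Q$. If $P(G;3Q)\le1/M$, then $|3Q\setminus V_i|\le\frac14$ whenever $\spt V_i$ meets $Q$.
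\end{lemma}

\begin{proposition}[Rigidity on solid sets]\label{solid}
If $V$ is $M$-solid and $y\in C^1(\R^d;\R^d)$, there is a rigid motion $a$ with
\[
\|y-a\|_{H^1(V)}:=\|y-a\|_{L^2(V)}+\|\nabla y-\nabla a\|_{L^2(V)}\le C(d,M)\|g\|_{L^2(V)}.
\]
\end{proposition}

\begin{proposition}[Stiffness of a hinge]\label{hinge}
Let $V,V'$ be $M$-solid. Let $\Gamma\subset\spt V\cap\spt V'$ be compact, with $w=\HH(\Gamma)>0$ and $\HH(\Gamma\cap B(x,t))\le Mt^{d-1}$ for all balls. There is $C=C(d,M)$ such that all $y\in C^1(\R^d;\R^d)$ and all rigid motions $a,a'$ satisfy
\[
w\Big(|\nabla a-\nabla a'|+\min_\Gamma|a-a'|\Big)\le C^{1+\log^*(1/w)}\big(\|y-a\|_{H^1(V)}+\|y-a'\|_{H^1(V')}\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to prove \eqref{geom} with $C\rho$ and $C\eta$ in place of $\rho$ and $\eta$. Indeed, dividing these parameters by a constant only changes $C$ in \eqref{rig}.

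Fix $D$, the interior of a finite union of closed dyadic cubes, with $\tO\subset\subset D\subset\subset\Omega$. Choose $\Omega'$ as in Proposition~\ref{fill}, containing a fixed neighborhood of $\overline D$. Apply that proposition with $\vartheta=\theta/C_d$, where $C_d\ge4$ is the covering constant of Step~3.

\step{1}{Cells, nodes, and links} Tile $\overline D$ by closed dyadic cubes $Q$ of a common side $r\le\frac12$. We take $r$ comparable to $\rho$, and so small that $6Q\subset\Omega'$ and Proposition~\ref{fill}(c) applies in $5Q$. After rescaling, Lemma~\ref{cells} provides sets $V_i$ for each $Q$, with $M=M(d,\theta)$. The nonempty compact sets $K=Q\cap\spt V_i$, labelled by $(Q,i)$, are called \emph{cells}, and we write $V_K=V_i$. The cells cover $\overline D\cap\spt G$.

Call $Q$ \emph{cracked} if $P(G;3Q)>r^{d-1}/M$, and \emph{full} if it is not cracked and carries a cell. By Proposition~\ref{fill}(a), there are at most $C\PP r^{1-d}$ cracked cubes, and they lie within $C\rho$ of $E$. By Lemma~\ref{cells}, a full cube carries exactly one cell, and every cube of the tiling which touches it is full or cracked.

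A \emph{cluster} is a maximal face-connected family of full cubes. A \emph{node} $v$ is either the family of cells of a cluster or a single cell of a cracked cube. Let $T_v$ be the union of the corresponding cubes. Set $\pi(v)=P(T_v)$, and extend $\pi$ additively to sets $A$ of nodes. For $A\neq\emptyset$,
\begin{equation}\label{vol}
r^{d-1}\le\pi(A)\le C/r,\qquad \sum_{v\in A}|T_v|\le C\min\{1,\pi(A)^{1/\alpha}\}.
\end{equation}
Let $D'$ be a component of $D$. The Poincar\'e and trace inequalities in $BV$ give $P(T)\le CP(T;D')$ for $T\subset D'$ with $|T|\le|D'|/2$. Inside $D$, a cluster borders only on cracked cubes. Consequently,
\begin{equation}\label{total}
\text{the nodes in $D'$, with at most one exception, have total weight at most $C\PP$.}
\end{equation}

For cells in different nodes let $w(K,K')=\HH(K\cap K')$. We call the pair a \emph{link} if $w(K,K')\ge\eta r^{d-1}$. A pair with $w>0$ involves a cracked cube, so the pairs which are not links have total area at most $C\eta\PP$. A node $v$ takes part in at most $C\pi(v)r^{1-d}$ links. For disjoint sets of nodes, $w(A,A')$ denotes the total area of the links between them.

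\step{2}{Selection of the cuts} Put
\[
\psi(x)=x\Big(\min\{x,1/x\}^{\delta}+\frac1{\log(1/r)}\Big),\qquad\delta=\frac1{4d}.
\]
Start with one \emph{group} of nodes for each component of $D$. Whenever a group $H$ has a subset $A$ with $0<\pi(A)\le\pi(H)/2$ and $w(A,H\setminus A)<\eta\psi(\pi(A))$, split it into $A$ and $H\setminus A$. The process ends, and every final group $H$ satisfies
\begin{equation}\label{expand}
w(A,H\setminus A)\ge\eta\,\psi(\pi(A))\qquad\text{for }A\subset H,\quad 0<\pi(A)\le\pi(H)/2 .
\end{equation}
To estimate the area of the links that were cut, charge $\eta\pi(v)\psi(x)/x$ to each $v\in A$ at every splitting, where $x=\pi(A)$. Between two charges to the same node, $x$ decreases at least by a factor $2$. By \eqref{vol}, a node is charged at most $C\log(1/r)$ times, so its total charge is at most $C\eta\pi(v)$. If the exceptional node in \eqref{total} outweighs all the others in $D'$ together, it is never charged. Otherwise its weight is also at most $C\PP$. Thus the cut links have total area at most $C\eta\PP$.

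\step{3}{The set $E^*$} Let $\Gamma_0=\spt S\cap\spt G$. Let $\Gamma_1$ be the set of points in the closure of $\tO$ which belong to two cells from different groups. Both sets are compact, and $\HH(\Gamma_1)\le C\eta\PP$ by Steps~1 and~2. Every point of $\Gamma_1$ lies in a cracked cube, since otherwise all cubes containing it would be full and in the same cluster. Hence $\Gamma=\Gamma_0\cup\Gamma_1$ lies within $C\rho$ of $E$. Note that $\Gamma=\emptyset$ if $\PP=0$.

Cover $\Gamma$ by finitely many very small open balls $B_k\subset\subset\Omega$, centered on $\Gamma$, with $\sum_kP(B_k)\le C_d\HH(\Gamma)+\eta\PP$. Define
\[
E^*=(\Omega\setminus\spt G)\cup\bigcup\nolimits_kB_k .
\]
A boundary point of $\spt G$ in $\Omega$ lies in $\partial E$ or in $\Gamma_0$. Therefore $\Omega\cap\partial E^*\subset\partial E\cup\bigcup_k\partial B_k$. Also, $\Omega\cap\partial E\setminus\spt G$ is contained in the open set $E^*$. Now \eqref{geom} follows from Proposition~\ref{fill}(a),(b).

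Each $\tO_j$ is a connected subset of $\spt G\setminus\Gamma_1$. As the cells are compact and finite in number, $\tO_j$ is covered by the cells of a single group. It remains to find one rigid motion for each group. Only the values of $y$ on $U\cap\Omega'$ will be used, so by density we may assume $y\in C^1(\R^d;\R^d)$.

\step{4}{Local estimates} Let $\eps_K=\int_{V_K}g^2$, so that $\sum_K\eps_K\le5^d\eps$. Proposition~\ref{solid} gives rigid motions $a_K$ with
\begin{equation}\label{local}
\int_{V_K}\big(r^{-2}|y-a_K|^2+|\nabla y-\nabla a_K|^2\big)\le C(d,\theta)\eps_K .
\end{equation}
For face-adjacent full cubes, $|V_K\cap V_{K'}|\ge r^d/2$, and so $\|a_K-a_{K'}\|^2\le Cr^{-d}(\eps_K+\eps_{K'})$. There are at most $Cr^{-d}$ such pairs, whence
\begin{equation}\label{firm}
\sum_{\text{adjacent full cubes}}\|a_K-a_{K'}\|\le Cr^{-d}\sqrt\eps .
\end{equation}
For a link, $K\cap K'$ is contained either in the boundary of a cube or, by the lower density bound and the disjointness of $V_K$ and $V_{K'}$, in $\partial^*V_K$. By \eqref{dens}, Proposition~\ref{hinge} applies after rescaling, with a larger $M$. The rescaled area is at least $\eta$. For a suitable $C_0(d,\theta)$ we obtain
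\begin{equation}\label{links}
\eta^{-2}r^{1-d}\sum_{\text{links}}w(K,K')^2\|a_K-a_{K'}\|^2\le C\eta^{-2}r^{-1}C_0^{\log^*(1/\eta)}\eps\le C\lambda\eps .
\end{equation}
Let $\eps_H$ be the part of the left-hand side which comes from links inside the group $H$.

\step{5}{Global estimates} Let $f(K)$ be one of the scalar coefficients of $a_K$. For each cluster take the interval between the smallest and the largest value of $f$, and let $I$ be the union of these intervals. By \eqref{firm}, $|I|\le Cr^{-d}\sqrt\eps$. The function $\tilde f(K)=\int_0^{f(K)}\chi_{\R\setminus I}$ is constant on each node. Its increments are no larger than those of $f$, and $|f-\tilde f|\le|I|$.

Fix a group $H$ and a median $t_H$ of $\tilde f$ on $H$ with respect to $\pi$. For $t>t_H$ let $A_t=\{v\in H:\tilde f(v)>t\}$, and for $x\in2^{\Z}$ let
\[
J_x=\{t>t_H:\ x/2<\pi(A_t)\le x\}.
\]
The sets $A_t$ are nested, so at most $Cxr^{1-d}$ links meet $\bigcup_{t\in J_x}A_t$. A link joins $A_t$ to $H\setminus A_t$ only for $t$ in an interval of length at most $\|a_K-a_{K'}\|$. Thus \eqref{expand} and the Cauchy--Schwarz inequality give
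\[
\eta\psi(x)|J_x|\le C\int_{J_x}w(A_t,H\setminus A_t)\,{\rm d}t\le C\eta\sqrt{x\,\eps_H}.
\]
Writing $(\tilde f-t_H)_+=\int_{t_H}^\infty\chi_{A_t}\,{\rm d}t$, we deduce from Minkowski's inequality and \eqref{vol} that
\begin{equation}\label{Lp}
\Big(r^d\sum_{K\text{ in }H}(\tilde f(K)-t_H)_+^p\Big)^{1/p}\le C\sqrt{\eps_H}\sum_{x\in2^{\Z},\ x\ge r^{d-1}}\frac{\sqrt x}{\psi(x)}\min\{1,x\}^{1/(\alpha p)} .
\end{equation}
The terms with $x\ge1$ are at most $x^{\delta-1/2}$. For $x<1$ and $p=2$ they are at most $x^{1/(2d-2)-\delta}$. So the sum is bounded by $C$ when $p=2$. For $x<1$ and $p=4$ they are at most $\log(1/r)\,x^{-(d-2)/(4d-4)}$, so the sum is then at most $Cr^{(2-d)/4}\log^2(1/r)$. The negative part is treated in the same way.

We do this for all coefficients. The medians define an affine map for each group, and we replace its gradient by a nearest rotation. This at most doubles its distance from any rigid motion. Denote the resulting rigid motion by $a_H$. Since $\sum_H\eps_H\le C\lambda\eps$, we arrive at
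\begin{align*}
r^d\sum_H\sum_{K\text{ in }H}\|a_K-a_H\|^2&\le C(r^{-2d}+\lambda)\eps,\\
r^d\sum_H\sum_{K\text{ in }H}\|a_K-a_H\|^4&\le C\big(r^{-4d}+r^{2-d}\lambda^2\log^8(1/r)\big)\eps^2 .
\end{align*}
The first line and \eqref{local} give \eqref{rig}(ii),(iii). For $R\in SO(d)$ we have $\sym(R-\Id)=-\frac12(R-\Id)^T(R-\Id)$, and therefore
\[
\big|\sym\big((\nabla a_H)^T\nabla y-\Id\big)\big|\le|\nabla y-\nabla a_K|+\tfrac12|\nabla a_K-\nabla a_H|^2 .
\]
The second line and \eqref{local} now give \eqref{rig}(i).
\end{proof}

\subsection{Thickening of sets and construction of the cells}

\begin{proof}[Proof of Proposition \ref{fill}]
Let $S$ minimize
\[
\mathcal J(S)=P(S;U)+|S|/\rho-\vartheta\,\HH(\partial^*S\cap\partial E)\qquad\text{among }S\subset U\cap\Omega' .
\]
If $\Omega'\subset\subset\Omega''\subset\subset\Omega$ and $\Omega''$ is smooth, then $\mathcal J(S)$ differs by a constant from $(1-\vartheta)P(S;U)+\vartheta P(E\cup S;\Omega'')+|S|/\rho$. Hence a minimizer exists by the direct method, and $\mathcal J(S)\le\mathcal J(\emptyset)=0$.

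For $A\subset G\cap\Omega'$, comparison with $S\cup A$ gives
\[
\HH(\partial^*A\cap\partial^*S)+\vartheta\,\HH(\partial^*A\cap\partial E)\le P(A;G)+|A|/\rho .
\]
Thus $\vartheta P(A)\le2P(A;G)+|A|/\rho$. As $|A|\le C\diam(A)P(A)$, this proves (c). By \eqref{ode}, $G$ has positive lower density at every point of $\Omega'\cap\spt G$. The same is true on $U\cap\partial\Omega'$, because $G\supset U\setminus\Omega'$.

Next let $x\in\spt S$, $A=S\cap B(x,u)$, and $m(u)=|A|>0$. Comparison with $S\setminus A$ gives, for a.e.\ $u$,
\begin{equation}\label{remove}
P(A;U)+m(u)/\rho\le2m'(u)+\vartheta\,\HH(\partial^*A\cap\partial E).
\end{equation}
If $u<\dist(x,E)$, the last term vanishes and $P(A;U)=P(A)$. Then $m^\alpha\le Cm'$, and so $cu^d\le m(u)\le C\rho u^{d-1}$. This shows $\dist(x,E)\le C\rho$. If $x\in\partial E$ and $u$ is small, the divergence theorem for the constant field $\nu_E(x)$ gives $\HH(\partial^*A\cap\partial E)\le2P(A;U)$. Then \eqref{remove} again yields $m^\alpha\le Cm'$. Hence $S$ has positive lower density everywhere on $\spt S$.

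It follows that $\HH$-almost every point of $\spt S\cap\spt G$ lies in $\partial^*S\cap\partial^*G$. At almost every such point both sets have density $\frac12$, so the point is not on $\partial E$. This proves (b). It also shows that almost no point of $\partial^*S\cap\partial E$ lies in $\spt G$. Together with $\mathcal J(S)\le0$, this completes the proof of (a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{cells}]
We may replace $G$ by $G\cap6Q$. The minimizers below exist by the direct method, since $2P(A;W)=P(A)+P(W\setminus A)-P(W)$ for $A\subset W$.

\step{1}{Localization} Let $W\subset G\cap5Q$ minimize $P(W;G)+L|Z|$, where $Z=(G\cap5Q)\setminus W$. For $A\subset Z\cap4Q$, comparison with $W\cup A$ gives
\[
P(A;G)+L|A|\le2P(A;Z).
\]
Suppose that $x\in3Q\cap\spt Z$, and take $A=Z\cap B(x,u)$ for $u<\frac12$. As in the previous proof, we obtain $cu^d\le|A|\le Cu^{d-1}/L$ with $c=c(d,M_0)$. We fix $L=L(d,M_0)$ so large that this is impossible. Then $W$ contains almost all of $G\cap3Q$.

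For $A\subset W$, comparison with $W\setminus A$ gives $P(A;G)\le2P(A;W)+L|A|$. By the isoperimetric inequality, there is $v_0=v_0(d,M_0)\in(0,1)$ such that
\begin{equation}\label{W}
P(A)\le4M_0P(A;W)\qquad\text{for }A\subset W,\ |A|\le v_0 .
\end{equation}

\step{2}{Partition} Fix an integer $N>5^d/v_0$. For small $\kappa>0$, let $V_1,\dots,V_N$ be a partition of $W$, with empty sets allowed, which minimizes $\sum_i\big(P(V_i;W)+\kappa|V_i|^2\big)$. Comparison with the trivial partition gives $\sum_iP(V_i;W)\le5^{2d}\kappa$. Moving a set $A\subset V_i$ to $V_j$, $j\ne i$, gives
\begin{equation}\label{move}
\HH(\partial^*A\cap\partial^*V_j)\le P(A;V_i)+\kappa|A|\big(|V_j|-|V_i\setminus A|\big).
\end{equation}
Summing over $j\ne i$, we get $P(A;W)\le NP(A;V_i)+5^d\kappa|A|$. For small $\kappa$, \eqref{W} then implies
\begin{equation}\label{Vi}
P(A)\le8M_0NP(A;V_i)\qquad\text{for }A\subset V_i,\ |A|\le v_0 .
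\end{equation}
Since $P(V_i;V_i)=0$, each $V_i$ is null or has volume greater than $v_0$. By the choice of $N$, some $V_j$ is null. For this $j$, \eqref{move} reads
\begin{equation}\label{cheeger}
P(A;V_i)\ge\kappa|A|\,|V_i\setminus A| .
\end{equation}
Discard the null sets. By \eqref{Vi}, the others satisfy \eqref{dens} with constants independent of $\kappa$. In particular, $|V_i\cap3Q|\ge c$ if $\spt V_i$ meets $Q$. Moreover, $P(V_i;3Q)\le P(G;3Q)+5^{2d}\kappa$. We fix $\kappa$ so small that the last assertion of the lemma follows, for all large $M$, from the relative isoperimetric inequality in $3Q$.

Finally, if $A\subset V_i$ and $v_0\le|A|\le|V_i|/2$, then \eqref{cheeger} gives
\[
P(A)\le P(A;V_i)+P(V_i)\le(1+C\kappa^{-1}v_0^{-2})P(A;V_i).
\]
Together with \eqref{Vi}, this shows that $V_i$ is $M$-solid for large $M$.
\end{proof}

\subsection{Stiffness of a hinge: Proof of Proposition \ref{hinge}}
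The difference of two rigid motions can be small only near a plane of codimension two. We show that $\Gamma$ concentrates near such planes, and then repeat the argument inside the tubes so obtained. Constants depend on $d$ and $M$. We write $\mathcal Ih(x)=\int h(z)|x-z|^{1-d}\,{\rm d}z$.

\begin{proof}[Proof of Proposition \ref{hinge}]
\step{1}{A many-valued potential estimate} Let $\phi\in C^1(\R^d)$ and let $B$ be a ball of radius $t\le1$. We claim that there is a set $Z$ of at most $C$ real numbers, each of modulus at most $Ct^{-d/2}\|\phi\|_{L^2(V)}$, such that
\begin{equation}\label{pot}
\dist(\phi(x),Z)\le C\,\mathcal I\big(|\nabla\phi|\chi_{V\cap2B}\big)(x)\qquad\text{for }x\in B\cap\spt V .
\end{equation}
Several values are needed because $V\cap2B$ may be disconnected.

Fix $0<c_2<\min\{(c_1/d)^d,1/(2M)\}$. Using quantiles and Chebyshev's inequality, choose a nonempty $Z$ with the stated bounds such that $|V\cap2B\cap\phi^{-1}(J)|\le c_2t^d$ for each component $J$ of $\R\setminus Z$. For almost every $0<\tau<\dist(\phi(x),Z)$, the set $A=V\cap\{|\phi-\phi(x)|<\tau\}$ has finite perimeter. The function $m(u)=|A\cap B(x,u)|$ satisfies $m(t)\le c_2t^d$, so \eqref{ode} applies.

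Near $x$ the set $A$ coincides with $V$. Hence $m(u)\ge(2c_1u/d)^d$ for small $u$. Suppose that $P(A;V\cap B(x,u))\le c_1(c_1u/d)^{d-1}$ for all $u\le t$. Then $(m^{1/d})'\ge c_1/d$ as long as $m^{1/d}>c_1u/d$. The latter inequality would therefore persist up to $u=t$, a contradiction. So the supposed bound fails for some $u$, and
\[
\int_{V^1\cap2B\cap\{|\phi-\phi(x)|=\tau\}}|x-z|^{1-d}\,{\rm d}\HH(z)\ge c .
\]
Integration in $\tau$ and the coarea formula give \eqref{pot}.

We also record that, for a finite measure $\nu$ on $B$ and $h\in L^2(2B)$,
\begin{equation}\label{schur}
\int\big(\mathcal I(h\chi_{2B})\big)^2\,{\rm d}\nu\le C\Big(\sup_x\int_0^{4t}\frac{\nu(B(x,\ell))}{\ell^{d-1}}\,{\rm d}\ell\Big)\int_{2B}h^2 .
\end{equation}
Indeed, the composition of this operator with its adjoint has the kernel
\[
\int_{2B}|x-z|^{1-d}|x'-z|^{1-d}\,{\rm d}z\le C\int_{|x-x'|}^{4t}\ell^{1-d}\,{\rm d}\ell,
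\]
and \eqref{schur} follows from Schur's test.

\step{2}{Concentration near planes} Put $v=y-a$, $v'=y-a'$, and $b=v-v'=a'-a$. Suppose first that $\nabla b\ne0$. With $R=(\nabla a)^T\nabla a'\in SO(d)$ we have $(\nabla b)^T\nabla b=2\Id-R-R^T$, and the nonzero eigenvalues of this matrix have even multiplicity. We divide $v,v',b$ by the largest singular value of $\nabla b$. Then for every $z\in\R^d$ there is a $(d-2)$-plane $\Pi$ with $|b(x)-z|\ge\dist(x,\Pi)$ for all $x$.

Let $h=|\nabla v|\chi_V+|\nabla v'|\chi_{V'}$, and apply \eqref{pot} to the components of $v$ and $v'$. For each ball $B$ of radius $t\le1$ we find a union $\Pi_B$ of at most $C$ planes of dimension $d-2$ such that
\[
\dist(x,\Pi_B)\le C\,\mathcal I(h\chi_{2B})(x)\qquad\text{for }x\in\Gamma\cap B .
\]
For $0<u\le t$, let $\nu$ be the restriction of $\HH$ to the points of $\Gamma\cap B$ with $u\le\min\{t,\dist(x,\Pi_B)\}<2u$. Covering by balls of radius $u$ shows that $\nu(B(x,\ell))\le C\min\{\ell,u\}\ell^{d-2}$. Therefore \eqref{schur} gives $u^2\nu(\R^d)\le Cu\log(2t/u)\int_{2B}h^2$. Summing over $u=t',2t',4t',\dots$, we obtain for $0<t'\le t$
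\begin{equation}\label{tube}
\HH\big(\{x\in\Gamma\cap B:\dist(x,\Pi_B)\ge t'\}\big)\le C\,\frac{\log(2t/t')}{t'}\int_{2B}h^2 .
\end{equation}

\step{3}{Iteration} Let $\tau\in(0,1)$ satisfy $\|h\|_{L^2}\le\tau$. Put $n=\log^*(1/\tau)$, $t_0=1$, and $t_k=\tau\mathsf e_{n-k}$ for $1\le k\le n$. These radii decrease to $t_n=\tau$, and
\[
\log(2t_k/t_{k+1})\le2t_{k+1}/\tau .
\]
For each $k$ fix a covering of $\R^d$ by balls of radius $t_k$ whose doubles have bounded overlap. Let $\mathcal B_0$ consist of the balls of radius $t_0$ which meet $\Gamma$. Let $\mathcal B_{k+1}$ consist of the balls of radius $t_{k+1}$ which meet $B\cap\{\dist(\cdot,\Pi_B)<t_{k+1}\}$ for some $B\in\mathcal B_k$. Then $\#\mathcal B_{k+1}\le C(t_k/t_{k+1})^{d-2}\#\mathcal B_k$, so $\#\mathcal B_n\le C^{n+1}\tau^{2-d}$.

By \eqref{tube}, the part of $\Gamma$ covered by $\mathcal B_k$ but not by $\mathcal B_{k+1}$ has area at most $C\|h\|_{L^2}^2/\tau\le C\tau$. Consequently,
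\[
w\le Cn\tau+M\tau^{d-1}\#\mathcal B_n\le C^{1+\log^*(1/\tau)}\tau .
\]
In particular $w\le C\sqrt\tau$. Hence $\|h\|_{L^2}>0$ and $\log^*(1/\tau)\le\log^*(1/w)+C$. Taking $\tau=\|h\|_{L^2}$, we find $w\le C^{1+\log^*(1/w)}\|h\|_{L^2}$. This bound is trivial if $\|h\|_{L^2}\ge1$, because $w\le C$. Undoing the normalization gives the assertion for $|\nabla a-\nabla a'|$.

Finally, \eqref{pot} and \eqref{schur} with $t=1$ give $\int_\Gamma|y-a|^2\,{\rm d}\HH\le C\|y-a\|^2_{H^1(V)}$, and likewise for $a'$ and $V'$. Since $w\le C$, this yields the assertion for $\min_\Gamma|a-a'|$.
\end{proof}

\subsection{Rigidity on solid sets: Proof of Proposition \ref{solid}}\label{sec:solid}
Here the dependence on $M$ is irrelevant, so we can argue by compactness. Fix $s=\frac32$. We use two known results on a ball $B$.

\begin{itemize}
\item[(A)] Let $v_n\in SBV(B;\R^d)$ have bounded $\|v_n\|_{L^\infty}+\|\nabla v_n\|_{L^s}+\HH(J_{v_n})$. Along a subsequence, $v_n\to v$ a.e.\ and $\nabla v_n\rightharpoonup\nabla v$ in $L^s$, where $v\in SBV$ and $\HH(J_v)<\infty$ \cite[Theorems 4.7 and 4.8]{AFP}. If $\nabla v_n$ generates the Young measure $(\nu_x)$, then almost every $\nu_x$ is a homogeneous gradient Young measure, generated by gradients of Sobolev maps with equi-integrable $s$-th powers. This follows from \cite[Theorem 5.29]{AFP} and \cite{KP}; see also \cite{Kr}.
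\item[(B)] Let $v\in SBV(B;\R^d)$ with $\HH(J_v)<\infty$. If $\nabla v\in SO(d)$ a.e., or if $\nabla v$ is skew-symmetric a.e., then $v=\sum_ia_i\chi_{P_i}$ with affine maps $a_i$ and a countable partition satisfying $\sum_iP(P_i)<\infty$ \cite[Theorems 1.1 and A.1]{CGP}.
\end{itemize}

\begin{lemma}[Separation]\label{sep}
For every $N\ge1$ there is $L=L(d,N)$ with the following property. Let $G$ be contained in a ball of radius $N$, with $P(G)\le N$. Let $y\in C^1(\R^d;\R^d)$, $R\in SO(d)$, and $\omega>0$ satisfy
\[
\|\nabla y-R\|_{L^s(G)}\le\omega,\qquad \|g\|_{L^s(G)}\le\omega/L .
\]
Let $X,X'\subset G$ be measurable, with $|\nabla y(x)-\nabla y(x')|\ge\omega/N$ for all $x\in X$, $x'\in X'$. Then there is $A\subset G$ with
\[
P(A;G)+|X\setminus A|+|X'\cap A|\le1/N .
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $G_n,y_n,\omega_n,X_n,X_n'$ with $L=n$. We may assume that they lie in a fixed ball $B$, that $R=\Id$, and that $\omega_n\to\omega\in[0,\infty]$. We pass to subsequences without further mention.

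\step{1}{The limit} Let $u_n=(y_n-{\rm id})/\omega_n$ and $v_n=\chi_{G_n}(u_n-\lfloor u_n-\xi_n\rfloor)$, where integer parts are taken componentwise. By the coarea formula, $\xi_n\in[0,1)^d$ can be chosen so that $v_n\in SBV$ and $\HH(J_{v_n})\le C(d,N)$. As $\nabla v_n=\chi_{G_n}\nabla u_n$, we can apply (A).

Let $\mathcal M=(SO(d)-\Id)/\omega$ if $0<\omega<\infty$. Otherwise let $\mathcal M$ be the space of skew-symmetric matrices. The distance of $\nabla v_n$ from $(SO(d)-\Id)/\omega_n$ tends to zero in $L^s$, so $\nu_x$ is supported in $\mathcal M$. By \eqref{FJM} in $L^s$, or by Korn's inequality, $\nu_x$ is a Dirac mass. Thus $\nabla v_n\to\nabla v$ in $L^1$, and $\nabla v\in\mathcal M$ a.e. By (B), applied to ${\rm id}+\omega v$ or to $v$, we have $v=\sum_ia_i\chi_{P_i}$ with $\nabla a_i\in\mathcal M$. Each matrix $F_{ij}=\nabla a_i-\nabla a_j$ is zero or has rank at least two.

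\step{2}{Cuts along level sets} Fix $j$ and a small $\tau>0$. Put $\phi_{n,j}=\dist(u_n-a_j,\Z^d)$ and $\phi_j=\dist(v-a_j,\Z^d)$. On $G_n$ we may replace $u_n$ by $v_n$ in the first definition. By the coarea formula, there are $t_n\in(\tau/2,\tau)$ such that the sets $A_{n,j}=G_n\cap\{\phi_{n,j}<t_n\}$ satisfy
\begin{equation}\label{level}
\limsup_nP(A_{n,j};G_n)\le\frac2\tau\int_{\{\phi_j\le\tau\}}|\nabla v-\nabla a_j|=\sum_i\frac2\tau|F_{ij}|\,|P_i\cap\{\phi_j\le\tau\}| .
\end{equation}
If $F_{ij}\ne0$, the rank condition gives $|P_i\cap\{\phi_j\le\tau\}|=O(\tau^2)$. So each term tends to zero with $\tau$.

To dominate the terms, choose a coordinate direction in which some component of $a_i-a_j$ has slope of modulus at least $|F_{ij}|/d$. On an interval of length $\ell$ in that direction, the set where this component is within $\tau$ of $\Z$ has length at most $C\tau(\ell+|F_{ij}|^{-1})$. By slicing $P_i$, the $i$-th term is at most $C(|F_{ij}||P_i|+P(P_i))$, which is summable. Hence the right-hand side of \eqref{level} tends to zero as $\tau\to0$. Note also that $|(G_n\cap P_j)\setminus A_{n,j}|\to0$.

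\step{3}{Conclusion} We may assume that $|X_n\cap P_j|$ converges for each $j$. If the limit is positive, convergence of the gradients in measure forces $|X_n'\cap\{\nabla v=\nabla a_j\}|\to0$. For such $j$,
\[
\limsup_n|X_n'\cap A_{n,j}|\le|\{\phi_j\le\tau\}\setminus\{\nabla v=\nabla a_j\}|,
\]
which tends to zero with $\tau$. Choose a finite set $\mathcal J$ of such indices with $\limsup_n|X_n\setminus\bigcup_{j\in\mathcal J}P_j|<1/(2N)$. For small $\tau$ and large $n$, the set $\bigcup_{j\in\mathcal J}A_{n,j}$ has the required property, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{solid}]
Constants depend on $d,M$, and norms are taken on $V$. For $R\in SO(d)$ let $f=|\nabla y-R|$. We extend $f$ and $g$ by zero outside $V$.

\step{1}{Gain of integrability} We show that
\begin{equation}\label{gain}
\|f\|_{L^2}\le C\|f\|_{L^s}+C\|g\|_{L^2}.
\end{equation}
Choose $t_0\le1$ with $|B(0,t_0)|\le1/(2M)$. Fix $T\ge2$ such that $(2/T)^s<\frac12(c_1/2d)^d$ and $T^s|B(0,1)|>1$. For large $N$, take $L$ from Lemma~\ref{sep} and put $F=f+Lg$. We claim that, for $t\le t_0$ and $\omega>0$,
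\begin{equation}\label{good}
t^{-d}\int_{B(x,t)}F^s\le\omega^s\quad\Longrightarrow\quad|\{f>T\omega\}\cap B(x,t/2)|\le CN^{-1}t^d,
\end{equation}
with $C$ independent of $N$.

Rescale the ball to radius one. By \eqref{dens}, Lemma~\ref{sep} applies to $G=V\cap B(x,1)$, with $X=G\cap\{f>T\omega\}$ and $X'=G\cap\{f\le T\omega/2\}$. The resulting set satisfies $|A|\le(2/T)^s+1/N<(c_1/2d)^d$. By \eqref{ode}, $m(u)=|A\cap B(x,u)|$ obeys $m'\ge2c_1m^\alpha-1/N$. If $c_1m(\frac12)^\alpha\ge1/N$, integration would give $m(1)\ge(c_1/2d)^d$. Therefore $m(\frac12)\le C/N$, and \eqref{good} follows.

Let $\omega>(10/t_0)^{d/s}\|F\|_{L^s}$. For almost every $x$ with $f(x)>T\omega$, there is a largest $t_x>0$ with $t_x^{-d}\int_{B(x,t_x)}F^s\ge\omega^s$, and $t_x\le t_0/10$. Select disjoint balls $B(x_i,t_{x_i})$ whose fivefold dilates cover these points. Applying \eqref{good} on $B(x_i,10t_{x_i})$, we get
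\[
|\{f>T\omega\}|\le\frac CN\sum_it_{x_i}^d\le\frac C{N\omega^s}\int_{\{F>c\omega\}}F^s .
\]
We multiply by $\omega$ and integrate. Since $s<2$, this gives $\|f\|_{L^2}^2\le C\|F\|_{L^s}^2+CN^{-1}\|F\|_{L^2}^2$. Fixing $N$ large proves \eqref{gain}.

\step{2}{Choice of the rotation} Let $\omega=\min_{R\in SO(d)}\|\nabla y-R\|_{L^s}$. We show that $\omega\le C\|g\|_{L^2}$. Take a new large $N$, with its constant $L$. We may assume $\omega>0$ and $\|g\|_{L^s}\le\omega/L$.

Let $F_0$ be the matrix of the medians on $V$ of the entries of $\nabla y$. Apply Lemma~\ref{sep} on $V$ to the set $X$ where a given entry exceeds its median by $\omega/N$, and the set $X'$ where it is at most the median. Then $|V\setminus A|\ge|V|/2-1/N$, whereas solidity gives $\min\{|A|,|V\setminus A|\}^\alpha\le C/N$. Thus $|X|\le C/N$. Repeating this for all entries and both signs, we find $|\nabla y-F_0|\le d\omega/N$ outside a set of volume $C/N$.

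In particular, some rotation $R$ satisfies $|F_0-R|\le C\omega/N+C\|g\|_{L^2}$. For this $R$, H\"older's inequality gives
\[
\|f\|_{L^s}\le C\omega/N+C\|g\|_{L^2}+CN^{-1/6}\|f\|_{L^2}.
\]
We insert \eqref{gain}, use $\omega\le\|f\|_{L^s}$, and fix $N$ large. This yields $\omega\le C\|g\|_{L^2}$.

By \eqref{gain}, a minimizing rotation satisfies $\|\nabla y-R\|_{L^2}\le C\|g\|_{L^2}$. Finally, solidity and the coarea formula give $\int_V\phi\le C\int_V|\nabla\phi|$ for Lipschitz functions $\phi\ge0$ which vanish on half of $V$. We subtract from each component of $y-Rx$ its median, and apply this inequality to the squares of the positive and negative parts. This gives the $L^2$-bound on $y-a$.
\end{proof}

\section{Optimality of the constants}\label{sec:opt}
We prove Theorem~\ref{opt}. The volume bound in \eqref{geom} will not be used. After a translation and a dilation, which changes $\rho$ by a fixed factor, we may assume $[-3,3]^d\subset\tO$. In both examples we construct a smooth open set $U\subset\subset\tO$ and put $E=\Omega\setminus\overline U$. Constants depend only on $d$.

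\subsection{A long tube}
The first example is a $d$-dimensional version of \cite[Example 2.7]{FKZ}.

\begin{proof}[Proof of Theorem \ref{opt}{\rm(a)}]
Take about $\rho^{1-d}$ unit segments parallel to $e_1$, placed on a grid of spacing $20\rho$ in the unit cube. Join them by short turns into a smooth arc $\gamma\colon[0,\ell]\to\tO$, parametrized by length, whose normal discs of radius $4\rho$ are disjoint. Then $\ell$ is comparable to $\rho^{1-d}$. Let $U$ be the tube of radius $2\rho$ around $\gamma$, rounded off at its ends, and let $t(x)$ be the parameter of the normal disc through $x$.

Let $R(t)$ be the rotation by the angle $t/\ell$ in the $(e_1,e_2)$-plane, and define
\[
y(x)=R(t)(x-\gamma(t))+\int_0^tR(u)\gamma'(u)\,{\rm d}u,\qquad t=t(x).
\]
Then $\nabla y=R(t)+R'(t)(x-\gamma(t))\otimes\nabla t=R(t)+O(\rho^d)$. Hence $\eps\le C\rho^{2d}$.

Away from its two ends, the tube of radius $\rho/2$ has distance greater than $\rho$ from $E$. So it lies in a single component $\tO_j$. It has volume at least $c$, and along it the angle of $R(t)$ varies at constant speed over an interval of length at least $\frac12$. Whatever $R_j$ is, we thus have $|R(t)e_1-R_je_1|\ge c$ along a fixed proportion of the straight segments. This bounds the left-hand side of \eqref{rig}(ii) from below. For (i), use in addition that $|\sym(R-\Id)|\ge c|R-\Id|^2$ on $SO(d)$. For (iii), observe that along each unit segment parallel to $e_1$ in these parts of the tube, $y$ is affine up to $O(1/\ell)$, with a slope that differs from $R_je_1$ by at least $c$.
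\end{proof}

\subsection{A corridor with soft hinges}
The second example consists of two blocks joined by a chain of about $1/\rho$ hinges, each of area about $\eta$. Ordinary hinges would give the constant $\rho^{-1}\eta^{-2}$. To gain the additional factor we split each hinge along a very sparse Cantor set.

\begin{proof}[Proof of Theorem \ref{opt}{\rm(b)}]
If $\eta>\rho^{5/4}$, the term $\rho^{-2d}$ dominates and (a) applies. So let $\eta\le\rho^{5/4}$. Choose $\ell\in[10\rho,20\rho]$ with $1/\ell\in\mathbb N$. Put $w=C_1\eta$, where $C_1$ will be fixed in Step~3.

\step{1}{One hinge} Let $q_0=1$ and $q_{k+1}=100q_k\exp(q_k^2)$. Let $n$ be maximal with $q_n\le\ell/(4w)$. Since $q_k\le\mathsf e_{2k+1}$ and $\ell/w\ge\eta^{-1/5}/C_1$, we have
\begin{equation}\label{n}
n\ge\tfrac12\log^*(1/\eta)-C .
\end{equation}
Put $t=4w2^{-n}$ and $r_k=tq_{n-k}$, so that $\ell\ge r_0>\dots>r_n=t$. The points of \emph{generation} $k$ are the $2^k$ numbers $z=\pm r_1\pm\dots\pm r_k$. Distinct points of generations at most $k$ are at least $r_k/2$ apart.

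In the $(x_1,x_2)$-plane, consider the wall $\{0\}\times[-\ell,\ell]$. For each $z$ of generation $n$, open in it the \emph{door} $\{|x_2-z|<t/8\}$. The doors have total length $w$. For each $z$ of generation $k<n$, attach to the wall the slit $[0,r_k/4]\times\{z\}$.

For $k<n$, let $\zeta_k$ be equal to $1$ on $[0,2r_{k+1}]$, equal to $0$ beyond $r_k/4$, and affine in the logarithm in between. Let $\zeta_n$ be equal to $1$ on $[0,t/8]$, equal to $0$ beyond $t/4$, and affine in between. For $x_1\ge0$ set
\[
v(x)=\sum_{k<n}\ \sum_{z\text{ of gen. }k}r_{k+1}\sgn(x_2-z)\,\zeta_k(|x-ze_2|)+\sum_{z\text{ of gen. }n}(x_2-z)\,\zeta_n(|x-ze_2|).
\]
This function jumps only across the slits, has bounded gradient elsewhere, and vanishes for $|x|\ge\ell/4$. On the door around $z$, the terms of the ancestors of $z$ add up to $z$, the term of $z$ equals $x_2-z$, and all other terms vanish. So $v=x_2$ on the doors. The gradients of the terms have disjoint supports, and
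\begin{equation}\label{soft}
\int|\nabla v|^2\le C\sum_{k<n}\frac{2^kr_{k+1}^2}{\log(r_k/8r_{k+1})}+C2^nt^2\le C2^nt^2\le C2^{-n}w^2 .
\end{equation}

\step{2}{The body} Join the blocks $(-1,0)\times(-\frac12,\frac12)$ and $(1,2)\times(-\frac12,\frac12)$ by the corridor $[0,1]\times(-\ell,\ell)$. At each $p_i=i\ell e_1$, $0<i<1/\ell$, remove a translate of the wall and its slits, leaving the doors open. Take the product with $(0,1)^{d-2}$. To obtain $U$, thicken the walls and slits slightly and round off all edges, on a scale much smaller than $t$.

The set $U$ has the following properties.
\begin{itemize}
\item[(U1)] $\PP\le C$, and $\HH(\partial U\cap B(x,u))\le Cu^{d-1}$ for all balls.
\item[(U2)] From every $x\in\partial U$ there is a curve in $U$, ending at distance at least $3\rho$ from $\partial U$, all of whose points $z$ satisfy $\dist(z,\partial U)\ge c|z-x|$.
\end{itemize}
For (U1), note that the slits of one wall have total length at most $C\ell$. If $r_{k+1}\le u<r_k$, a disc of radius $u$ meets boundedly many slits of generation at most $k$. The later slits which it meets have total length at most $Cr_{k+1}$.

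For (U2), note that the slits longer than $u/2$ are at least $u$ apart. From a point at distance $u$ to the right of a wall, we can therefore move in the $x_2$-direction until we are $u/4$ away from all these slits. We then move in the $x_1$-direction to distance $2u$ from the wall, and repeat. The other parts of the boundary are faces of boxes and are treated in the usual way.

\step{3}{The blocks cannot be separated} Let $E^*$ satisfy \eqref{geom}, and let $x\in\Omega\cap\partial E\setminus\partial E^*$. Then $x\in E^*$. Follow the balls $B(z,\frac12\dist(z,\partial U))$ along the curve in (U2). Near $x$ they are contained in $E^*$, and the last one is disjoint from $E^*$. So one of them is exactly half filled by $E^*$. By the relative isoperimetric inequality, there is $u>0$ with $\HH(\partial E^*\cap U\cap B(x,u))\ge cu^{d-1}$. Vitali's covering lemma and (U1) now give
\[
\HH(\Omega\cap\partial E\setminus\partial E^*)\le C_2\,\HH(\partial E^*\cap U),
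\]
where $C_2$ depends only on $d$. For $\theta\le\theta_0:=1/(2C_2)$, \eqref{geom}(ii) implies $\HH(\partial E^*\cap U)\le2\eta\PP\le C\eta$.

Consider the segments $\{-\frac12\le x_1\le\frac32\}$ parallel to $e_1$ which pass through the middle half of a door and whose last $d-2$ coordinates lie in $[\frac14,\frac34]$. They are contained in $U$, and their cross-section has area $2^{1-d}w$. We fix $C_1$ so large that this exceeds the bound just obtained. Then one of the segments avoids $\partial E^*$. Its endpoints are farther than $\rho$ from $E$, so it lies outside $\overline{E^*}$. Hence the central parts of both blocks belong to one component $\tO_j$.

\step{4}{The deformation} Write $x^\perp=(-x_2,x_1,0,\dots,0)$, regard $v$ as independent of $x_3,\dots,x_d$, and define on $U$
\[
u(x)=\ell\sum_{0<i<1/\ell}\chi_{\{x_1>i\ell\}}\big((x-p_i)^\perp+v(x-p_i)e_1\big).
\]
The $i$-th bracket vanishes on the doors of the $i$-th wall, so $u\in W^{1,\infty}(U;\R^d)$. On the left block $u=0$. On the right block $u$ is an infinitesimal rigid motion with angle $1-\ell$. By \eqref{soft},
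\[
\int_U|\sym\nabla u|^2\le C\ell^2\cdot\ell^{-1}\cdot2^{-n}w^2\le C2^{-n}\rho\eta^2 .
\]
Let $y={\rm id}+\tau u$ with $\tau>0$ sufficiently small. Then $\eps\le C\tau^22^{-n}\rho\eta^2$, whereas Step~3 gives $\int_{\tO_j}|\nabla y-R_j|^2\ge c\tau^2$ for every rotation $R_j$. By \eqref{n}, the ratio of these quantities is at least $c\rho^{-1}\eta^{-2}2^{\frac12\log^*(1/\eta)}$. Taking the better of this example and the one in (a) finishes the proof.
\end{proof}

\end{document}
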